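# Kolmogorov equations for generalized Burgers equations with space-time white noise and flux of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner and Sobol solved the Kolmogorov equation of the stochastic generalized Burgers equation for diagonal nondegenerate trace-class noise and a flux growing more slowly than $|s|^{5/2}$. We prove existence, uniqueness and regularity for every bounded noise covariance, including space-time white noise, and for a class of fluxes containing all polynomials. No damping reaction term is needed. The main step is a non-explosion estimate. For polynomial fluxes of degree at least two it gives super-Gaussian bounds that are uniform in the initial condition.

## 1. Introduction and results

On $(0,1)$, with Dirichlet boundary conditions, consider
$$du=\big(u''+\Psi(u)'+\Phi(r,u)\big)\,dt+\sqrt A\,dW,\qquad u(0)=x. \tag{1}$$
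Here $W$ is a cylindrical Wiener process on $L^2$, and a prime on a function of $r$ denotes $\partial_r$. We abbreviate $\Phi(\cdot,u(\cdot))$ to $\Phi(u)$.

We write $|\cdot|_a$ for the $L^a$ norm, $\|\cdot\|_\alpha$ for the $C^\alpha$ norm, and $C_0$ for the continuous functions vanishing at $0$ and $1$. Let $e_j=\sqrt2\sin(\pi jr)$, and let $\Pi_N$ project onto the span of $e_1,\dots,e_N$. Let $\mathcal D$ be the space of $C_b^2$ functions of finitely many coordinates $y_j=(y,e_j)$. The Kolmogorov operator acts on $\mathcal D$ by
$$L\varphi=\tfrac12\sum_{i,j}(Ae_i,e_j)\partial_i\partial_j\varphi+\sum_jb_j\partial_j\varphi,\qquad b_j(y)=(y,e_j'')-(\Psi(y),e_j')+(\Phi(y),e_j).$$

### Previous results

Röckner and Sobol [RS, Theorems 2.2–2.4] constructed a semigroup solving the Kolmogorov equation at every point of $L^p$, for $p$ large, together with a Markov process and an invariant measure. They assume that $A$ is trace class, diagonal and nondegenerate, and that $|\Psi''(s)|\le C+o(|s|^{1/2})$. Their uniqueness holds among semigroups that integrate a weight dominating $e^{\kappa|y|_2^2}(1+|y'|_2^2)$. The best related results known to me are the following.

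* **White noise.** Global solutions exist for fluxes of at most *quadratic* growth [DDT, G]. Röckner, Zhu and Zhu [RZZ] allow bounded $A$ and polynomial reaction terms, and solve the Fokker–Planck equation. Their flux is still at most quadratic.
* **Higher-degree fluxes.** Global results use spatially correlated noise [GR, MR]. Alternatively, as in the Burgers–Huxley literature (see [KM] and its references), a flux of degree $\delta+1$ comes with a damping reaction of degree $2\delta+1$. For polynomial fluxes with white noise, Agresti, Germ and Veraar [AGV] give a *local* theory.
* **Fokker–Planck uniqueness.** Burgers and mixed Burgers/reaction–diffusion examples are treated in [BDRS, Examples 2.10–2.11].

I know of no earlier proof even of non-explosion for $\partial_tu=u''+(u^d)'+\xi$, where $d\ge3$ and $\xi$ is space-time white noise. Both theorems below apply to this equation for every $d\geq2$.

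### Hypotheses

**(H1)** $A$ is bounded, symmetric and nonnegative on $L^2$.

**(H2)** $\Psi\in C^1(\mathbb R)$, and there are real numbers $0\le n\le\ell$ such that

* $|\Psi'(s)|\le C(1+|s|)^\ell$;
* if $n>0$, then $|\Psi'(s)|\ge c|s|^n$ for large $|s|$, with $c>0$;
* either $\ell<n+2$ or $\operatorname{Tr}A<\infty$.

**(H3)** $\Phi$ is measurable in $r$ and continuous in $s$. There are $q\ge1$ and nonnegative functions $g,g_1\in L^2$ and $g_0,h_0,h_1\in L^1$ such that, for a.e. $r$,
$$|\Phi(r,s)|\le g(r)(1+|s|^q),\qquad \Phi(r,s)\operatorname{sign}s\le h_0(r)+h_1(r)|s|,$$
$$\Phi(r,s_2)-\Phi(r,s_1)\le\Big(g_0(r)+g_1(r)\frac{s_1^2+s_2^2}{r(1-r)}\Big)(s_2-s_1)\qquad(s_1\le s_2).$$
If $n=0$, we also assume $|h_1|_1<4$.

Hypotheses (A) and (F1) of [RS] imply (H1)–(H3) with $n=0$ and $\ell=3/2$. (For the last inequality, sum their (Φ3) over small increments.) Every polynomial of degree $d\ge1$ satisfies (H2) with $n=\ell=d-1$, for every $A$. For trace-class noise, (H2) with $n=0$ asks only that $\Psi'$ grow polynomially.

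Fix a finite $p>\max(3\ell+3,2q,4)$ and $\alpha\in(\frac14,\frac12-\frac1p)$. Put $m=\max(\ell+1,q)$ and
$$\beta_*=\begin{cases}2+n/2,&\operatorname{Tr}A<\infty,\\ \min\{2+n/2,\ 2(n+2-\ell)\},&\text{otherwise.}\end{cases}$$
For polynomials of degree at least two, $\beta_*>2$.

**Theorem 1.** Assume (H1)–(H3). For every $x\in L^p$, equation (1) has a pathwise unique global mild solution $u^x\in C([0,\infty);L^p)$. These solutions form a strong Markov process. Let $(P_t)$ be its semigroup.

**(i) Bounds.** There is $\nu$ such that, for all $T>0$ and $j\ge1$,
$$\mathbb E\sup_{0<t\le T}\big(|u^x(t)|_p+t^{1/4}\|u^x(t)\|_\alpha\big)^j\le C_{j,T}(1+|x|_p)^{\nu j}. \tag{2}$$
If $n>0$, then for all $0<\beta<\beta_*$ and $0<t<T$,
$$\sup_x\ \mathbb E\exp\Big(\sup_{t\le s\le T}|u^x(s)|_\infty^\beta\Big)<\infty. \tag{3}$$

**(ii) Existence.** For $\varphi\in\mathcal D$ and $x\in L^p$, the function $s\mapsto P_s|L\varphi|(x)$ is locally integrable on $[0,\infty)$, and
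$$P_t\varphi(x)-\varphi(x)=\int_0^tP_s(L\varphi)(x)\,ds. \tag{4}$$

**(iii) Uniqueness.** Let $(\mu_t)_{t\le T}$ be a measurable family of probability measures on $L^1$ with $\mu_0(L^p)=1$. Suppose that
$$\int_0^T\!\!\int|y|_p^p\,d\mu_t\,dt<\infty,\qquad \mu_t(\varphi)-\mu_0(\varphi)=\int_0^t\mu_s(L\varphi)\,ds\quad(\varphi\in\mathcal D,\ t\le T). \tag{5}$$
Then $\mu_t=\mu_0P_t$. Moreover, let $y$ solve the martingale problem for $(L,\mathcal D)$ from $x\in L^p$, with continuous coordinates and $\int_0^T|y|_p^p\,dt<\infty$ a.s. Then $y$ has the law of $u^x$.

**(iv) Regularity.** Let $t>0$, and let $f:C_0\to\mathbb R$ be norm continuous and of polynomial growth. Then $P_tf$ is sequentially weakly continuous on $L^p$. If $n>0$, the growth condition can be relaxed to $|f(y)|\le C\exp(|y|_\infty^\beta)$ with $0<\beta<\beta_*$, and $P_tf$ is bounded.

**(v) Invariant measure.** There is an invariant probability measure $\mu$ on $C_0$ under which $\|\cdot\|_\alpha$ has all moments. It satisfies $\mu(L\varphi)=0$ for $\varphi\in\mathcal D$.

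**Theorem 2.** Assume in addition that $n>0$ and that, for some $\lambda\ge0$,
$$\Phi(r,s_2)-\Phi(r,s_1)\le\lambda(s_2-s_1)\qquad(s_1\le s_2).$$

**(a)** The process extends to a Markov process on $L^1$ with continuous paths, and $|u^x(t)-u^y(t)|_1\le e^{\lambda t}|x-y|_1$. Estimate (3) holds with the supremum over $x\in L^1$, and $P_t(x,C_0)=1$ for $t>0$.

**(b)** Theorem 1(ii) holds for every $x\in L^1$. The family $\mu_t=P_t(x,\cdot)$ is the only one that satisfies (5) on each interval $[s,T]$, $s>0$, and converges to $\delta_x$ as $t\downarrow0$, weakly as measures on the Banach space $L^1$.

**(c)** Let $0<\beta<\beta_*$, and suppose that
$$|f(y)-f(\tilde y)|\le \exp\big((|y|_\infty\vee|\tilde y|_\infty)^\beta\big)\,|y-\tilde y|_2\qquad(y,\tilde y\in C_0).$$
Then $P_tf$ is bounded and globally Lipschitz on $L^1$ for each $t>0$.

**(d)** If $\lambda=0$, the invariant measure is unique, and $\sup_{x\in L^1}\mathcal W_1(P_t(x,\cdot),\mu)\le Ce^{-ct}$ for $t\ge1$. Here $\mathcal W_1$ is the Wasserstein distance for the $L^1$ norm.

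### Comparison with [RS]

Theorem 1 removes the trace-class, diagonality and nondegeneracy assumptions, and the exponent $5/2$. Its uniqueness statement needs no semigroup property, no $H_0^1$ regularity and no exponential moment.

For polynomial fluxes of degree at least two, (3), (iv) and (c) cover the weights $e^{\kappa|y|_2^2}(1+|y|_p^p)$ of [RS] for *every* $\kappa$, rather than only small $\kappa$. Theorem 2 allows any polynomial reaction of odd degree with negative leading coefficient. For the coefficients it covers, it answers the question in [RS, Remark 6.12] of whether the semigroup property and (4) hold on all of $L^2$.

I do not recover every refinement of [RS]. The threshold for $p$ in Theorem 1 is larger than theirs. Gaussian weights are covered only when $\beta_*>2$, and Lipschitz estimates only under the assumptions of Theorem 2. Their $H^{-1}$-Lipschitz estimate is not considered.

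### Method

Suppose that $u$ has size $M$. We subtract only the modes above $N$ of the stochastic convolution. These have size about $N^{-1/2}$, so the flux error costs about $M^{2\ell}/N$ in an energy estimate. The remaining modes cost an Itô correction of order $N$. With a suitable affine weight in $r$, transport towards the boundary dissipates energy at rate $M^{n+2}$. This dominates both costs when $M^\ell\ll N\ll M^{n+2}$.

A frequency cutoff depending on the size of the solution was used for the Navier–Stokes equations by Hairer and Rosati [HR]. Spatial weights and boundary dissipation for stochastic conservation laws appear in [DZZ] and [DR]. Here the two ideas are combined, with separate weights for the positive and negative parts of the solution.

## 2. Preliminaries

We may assume $\Psi(0)=0$. For $0<t\le T$, $1\le a\le\infty$ and $\gamma\in\{0,\alpha\}$, with $\|\cdot\|_0$ the supremum norm, the standard heat kernel estimates give
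$$\|e^{t\Delta}f\|_\gamma\le Ct^{-\frac\gamma2-\frac1{2a}}|f|_a,\qquad \|e^{t\Delta}f'\|_\gamma\le Ct^{-\frac12-\frac\gamma2-\frac1{2a}}|f|_a. \tag{6}$$
Also $|e^{t\Delta}f-f|_\infty\le Ct^{\alpha/2}\|f\|_\alpha$ for $f\in C_0$. Define
$$J(u)(t)=\int_0^te^{(t-s)\Delta}\big(\Psi(u(s))'+\Phi(u(s))\big)\,ds.$$
If $R\ge1$ and $|u|_p\le R$ on $[0,T]$, then $|\Psi(u)|_2+|\Phi(u)|_1\le CR^m$. Hence
$$\|J(u)(t)\|_\alpha\le C_TR^m,\qquad |J(u)(t)-J(u)(s)|_\infty\le C_TR^m|t-s|^{1/8}. \tag{7}$$
The forcing lies in $L^2(0,T;H^{-1})$, so also $J(u)\in L^2(0,T;H_0^1)\cap H^1(0,T;H^{-1})$.

We will also use the implication
$$u\in L^p((0,T)\times(0,1))\ \Longrightarrow\ J(u)\in C([0,T];C_0). \tag{8}$$
Indeed, $\Psi(u)\in L^a_tL^a_r$ with $a=p/(\ell+1)>3$, and $\Phi(u)\in L_t^{p/q}L^1_r$ with $p/q>2$. So (8) follows from (6) and Hölder's inequality.

Let $\mathcal Z$ be the set of $z\in C([0,\infty);C_0)$ with $z(0)=0$ that are locally bounded in $C^\alpha$. A *solution with data* $(x,z)\in L^p\times\mathcal Z$ is a continuous $L^p$-valued path satisfying
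$$u(t)=e^{t\Delta}x+z(t)+J(u)(t).$$
Its shift $u(s+\cdot)$ is a solution with data $(u(s),z^s)$, where $z^s(t)=z(s+t)-e^{t\Delta}z(s)$. A solution is continuous in $C_0$ for $t>0$, and also at $t=0$ if $x\in C_0$.

**Lemma 1.** There is a unique maximal solution, defined on $[0,T_*)$. If $T_*<\infty$, then $|u|_p$ is unbounded. Moreover:

1. There is $c>0$ with the following property. Let $K\ge1$ and $t_K=cK^{-8m}$. If $|x|_p\le K$ and $|z|_\infty\le K$ on $[0,t_K]$, then $T_*>t_K$ and $|J(u)|_\infty\le1$ on $[0,t_K]$.
2. Suppose that $x_i\to x$ weakly in $L^p$, that $z_i\to z$ locally uniformly, and that $T<T_*$. Then the corresponding solutions $u_i$ exist on $[0,T]$ for large $i$, and $J(u_i)\to J(u)$ in $C([0,T];C_0)$.

*Proof.* By (7) and dominated convergence, $y\mapsto J(e^{\cdot\Delta}x+z+y)$ is a continuous compact self-map of the unit ball of $C([0,t_K];C_0)$ when $c$ is small. Schauder's theorem gives a solution. Restarting gives continuation and the blow-up criterion.

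For uniqueness, let $w=u-\tilde u$ be the difference of two solutions. Put
$$\psi=\int_0^1\Psi'(\tilde u+\theta w)\,d\theta,\qquad \chi=g_0+g_1\frac{u^2+\tilde u^2}{r(1-r)}. \tag{9}$$
Since $|w|_\infty^2\le|w|_2|w'|_2$,
$$\tfrac12\tfrac d{dt}|w|_2^2+|w'|_2^2\le\big(|\psi|_\infty+|\chi|_1\big)|w|_2|w'|_2.$$
By (6) and (7), $|\psi|_\infty\le Ct^{-\ell/(2p)}$ and
$$|u|+|\tilde u|\le Ct^{-\alpha/2-1/(2p)}(r(1-r))^\alpha.$$
As $\alpha>1/4$, we have $(r(1-r))^{2\alpha-1}\in L^2$, so $|\chi|_1\le Ct^{-\alpha-1/p}$. Thus $|\psi|_\infty+|\chi|_1$ is square integrable in time, and Gronwall's lemma gives $w=0$.

For assertion 2, let $R=1+\sup_{[0,T]}|J(u)|_\infty$. Let $T_i$ be the minimum of $T$ and the first time at which $|J(u_i)|_\infty=R$. By (7), the pairs $(T_i,J(u_i)(\cdot\wedge T_i))$ are relatively compact. For each $t>0$, $e^{t\Delta}x_i\to e^{t\Delta}x$ uniformly. By dominated convergence and uniqueness, any limit point $(T',y)$ satisfies $y=J(u)$ on $[0,T']$. In particular $|y(T')|_\infty\le R-1$. Hence $T_i=T$ for large $i$, and the assertion follows. ∎

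From now on $z(t)=\int_0^te^{(t-s)\Delta}\sqrt A\,dW(s)$. Put
$$Z_T=\sup_{t\le T}\|z(t)\|_\alpha+\sup_{s<t\le T}\frac{|z(t)-z(s)|_\infty}{(t-s)^{1/8}}.$$

**Lemma 2.** For $T>0$ and $\delta\in(0,\frac12)$ there are $C,c>0$ such that, for all $\zeta>0$ and $N\ge1$,
$$\mathbb P(Z_T\ge\zeta)\le Ce^{-c\zeta^2},\qquad \mathbb P\Big(\sup_{t\le T}|z-\Pi_Nz|_\infty\ge\zeta\Big)\le Ce^{-c\zeta^2N^{1-2\delta}}.$$

*Proof.* The variance of a linear functional of $z$ is at most $\|A\|$ times its value for $A=\mathrm{Id}$. In that case the coordinates are independent Ornstein–Uhlenbeck processes. Let $\varrho=|t-s|^{1/2}+|r-\tilde r|$. For $N\ge0$, the increment of $z-\Pi_Nz$ between $(t,r)$ and $(s,\tilde r)$ therefore has variance at most
$$C\sum_{j>N}j^{-2}\min(1,j^2\varrho^2)\le C(N+1)^{2\delta-1}\varrho^{2\delta}.$$
Both bounds follow from Kolmogorov's continuity criterion and Gaussian concentration. For the first, take $N=0$ and $\delta>\alpha$. ∎

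Thus $z\in\mathcal Z$ a.s., and Lemma 1 defines the local mild solution $u^x$. It is jointly measurable and adapted, by assertion 2 and because $u(t)$ depends only on $z|_{[0,t]}$.

**Lemma 3 (Itô's formula).** Let $B$ be Hilbert–Schmidt on $L^2$, and put $a=\sum_j(Be_j)^2\in L^1$. Suppose that, up to a bounded stopping time,
$$dv=(v''+G'+f)\,dt+B\,dW,$$
where $v\in C_tC_0\cap L^2_tH_0^1$, $G\in L^2_{t,r}$ and $f\in L^1_{t,r}$ are adapted. Let $\rho\in C^2[0,1]$ and $\eta\in C^2(\mathbb R)$, with $\eta(0)=\eta'(0)=0$. Then $\int\rho\,\eta(v)\,dr$ has martingale differential $(\rho\eta'(v),B\,dW)$ and drift
$$\int\Big[-\rho\eta''(v)v'(v'+G)-\rho'\eta'(v)G+\rho''\eta(v)+\rho\eta'(v)f+\tfrac12\rho\eta''(v)a\Big]dr.$$

*Proof.* Apply the scalar Itô formula to $v_\delta(t,r)=(e^{\delta\Delta}v(t))(r)$, integrate against $\rho$, and integrate by parts. The boundary terms vanish. We have $e^{\delta\Delta}G'=G_\delta'$, where $G_\delta$ is the Neumann heat flow of $G$ at time $\delta$. As $\delta\to0$, $v_\delta\to v$ uniformly and in $L^2_tH_0^1$, and $G_\delta\to G$ in $L^2$. Also $e^{\delta\Delta}f\to f$ in $L^1$, and $e^{\delta\Delta}B\to B$ in Hilbert–Schmidt norm. So every term converges. ∎

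## 3. The main estimate

If $n>0$, let $\sigma_\pm\in\{-1,1\}$ be the sign of $\Psi'$ near $\pm\infty$. If $n=0$, let $\sigma_\pm=0$. Put
$$\rho_\pm(r)=2+\sigma_\pm r\in[1,3].$$

**Proposition 4.** Let $0<\beta<\beta_*$. Take $\varepsilon\in(0,1)$ sufficiently small, and then $k$ sufficiently large. There is a constant $C_1$ with the following property. For every $T>0$ there is $M_0$ such that, whenever $M\ge M_0$, $x\in C_0$ and $|x|_\infty\le M$, with probability at least $1-e^{-M^\beta}$ we have
$$T_*>T,\qquad \sup_{t\le T}|u^x(t)|_\infty<M^{1+\varepsilon},\qquad \int_0^T|u^x(t)|_\infty^{k+n/2}\,dt\le C_1M^k. \tag{10}$$

*Proof.* Set
$$R=M^{1+\varepsilon},\qquad N=\lceil M^{n+2-\varepsilon}\rceil,\qquad \zeta=\min(1,N^{1/2}R^{-\ell}),\qquad \Lambda=N^{\frac{k+n}{n+2}}.$$
Take $k\ge4+n$ so large that $\varepsilon(k+n)>n(n+2)$ and $\varepsilon k>8m(1+\varepsilon)$. Then
$$\Lambda=o(M^k),\qquad M^k=o(R^{k-8m})\qquad(M\to\infty). \tag{11}$$

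**Step 1: splitting the noise.** If $\operatorname{Tr}A=\infty$, put $\bar z=z-\Pi_Nz$ and $B=\Pi_N\sqrt A$. The function $a$ of Lemma 3 then satisfies
$$a(r)=\Big|\sqrt A\sum_{j\le N}e_j(r)e_j\Big|_2^2\le2\|A\|N.$$
If $\operatorname{Tr}A<\infty$, put $\bar z=0$ and $B=\sqrt A$. Then $|a|_1=\operatorname{Tr}A$.

Let
$$\Omega_1=\Big\{\sup_{t\le T}|\bar z|_\infty<\zeta,\ Z_T\le R^m\Big\}.$$
We have $\zeta^2N^{1-2\delta}=N^{-2\delta}\min(N,N^2R^{-2\ell})$. The exponent of $M$ in this expression tends to $\min\{n+2,2(n+2-\ell)\}$ as $\varepsilon,\delta\to0$. This limit is at least $\beta_*$ when $\operatorname{Tr}A=\infty$. Also $2m\ge\beta_*$. So for small $\varepsilon$, Lemma 2 gives $\mathbb P(\Omega_1^c)\le\frac12e^{-M^\beta}$ for all large $M$.

Define
$$\tau=T\wedge\inf\{t<T_*:\ |u(t)|_\infty\ge R\ \text{ or }\ |\bar z(t)|_\infty\ge\zeta\}.$$
By Lemma 1, $\tau<T_*$. On $[0,\tau]$, the process $v=u-\bar z$ belongs to $C_tC_0\cap L_t^2H_0^1$ and solves
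$$dv=\big(v''+\Psi(v)'+\mathcal E'+\Phi(u)\big)\,dt+B\,dW,\qquad \mathcal E=\Psi(u)-\Psi(v).$$
We claim that, for a fixed $h\in L^1$,
$$|\mathcal E|\le CR^\ell\zeta\le C\sqrt N,\qquad \Phi(u)\operatorname{sign}v\le h+h_1|v|. \tag{12}$$
The first bound is the mean value theorem. For the second, recall that $|u-v|\le1$. If $|v|>1$, then $u$ and $v$ have the same sign. If $|v|\le1$, then $|\Phi(u)|\le(1+2^q)g$.

**Step 2: a weighted energy inequality.** The constants in (12) and in Steps 2 and 3 do not depend on $M$, $T$ or $x$. Put
$$I=\int|v|^{k-2}|v'|^2,\qquad D=I+\int|v|^{k+n}.$$
For $b\ge0$, integrating the derivative of $|v|^{k+b/2}$ and using Cauchy–Schwarz gives
$$|v|_\infty^{k+b/2}\le CI^{1/2}\Big(\int|v|^{k+b}\Big)^{1/2}.$$
Taking $b=n$ and $b=0$, we obtain, for every $\delta>0$,
$$|v|_\infty^{k+n/2}\le CD,\qquad |v|_\infty^k\le CI,\qquad |v|_\infty^k\le\delta I+C_\delta|v|_k^k. \tag{13}$$

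Let $\eta_\pm(s)=\max(\pm s,0)^k$. Apply Lemma 3, with $G=\Psi(v)+\mathcal E$, to
$$Y_0=\int\big(\rho_+\eta_+(v)+\rho_-\eta_-(v)\big).$$
Note that $\rho_\pm''=0$. The drift consists of the following terms.

* The viscous term is at most $-k(k-1)I$.
* The terms containing $\Psi(v)$ equal
$$-\sum_\pm\int(\rho_\pm\eta_\pm'(v))'\,\Psi(v)=-\sum_\pm\sigma_\pm\int Q_\pm(v),$$
where
$$Q_\pm(s)=\int_0^s\eta_\pm'\Psi'=\int_0^{\max(\pm s,0)}k\theta^{k-1}\Psi'(\pm\theta)\,d\theta.$$
They vanish if $n=0$. If $n>0$, they are at most $C-c\int|v|^{k+n}$, by (H2) and the choice of $\sigma_\pm$.
* By (12), the terms containing $\mathcal E$ are at most
$$C\sqrt N\int\big(|v|^{k-2}|v'|+|v|^{k-1}\big)\le I+CN\int|v|^{k-2}+C|v|_k^k.$$
* By (12), the reaction term is at most $C(1+|v|_\infty^k)$.
* In both cases of Step 1, the Itô correction is at most $CN\int|v|^{k-2}+C|v|_\infty^{k-2}$.

By the last inequality in (13), the drift of $Y_0$ is therefore at most
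$$-I-c\,\mathbf 1_{n>0}\int|v|^{k+n}+C\Big(1+|v|_k^k+N\int|v|^{k-2}\Big). \tag{14}$$
Young's inequality gives $N|v|^{k-2}\le\delta|v|^{k+n}+C_\delta\Lambda$. If $n>0$, it follows that (14) is at most $-cD+C\Lambda$. In this case we set $Y=Y_0$.

Suppose that $n=0$. By (13),
$$|v|_k^k\le|v|_\infty^{k-2}|v|_2^2\le\delta I+C_\delta|v|_2^k.$$
So (14) is at most $-cD+C|v|_2^k+C\Lambda$. By Lemma 3 with $\rho=1$, the drift of $|v|_2^2$ is at most
$$-2|v'|_2^2+C\sqrt N|v'|_2+2|h|_1|v|_\infty+2|h_1|_1|v|_\infty^2+CN.$$
Since $|v|_\infty^2\le\frac14|v'|_2^2$ and $|h_1|_1<4$, this is at most $-c|v|_2^2+CN$. The quadratic variation of $|v|_2^2$ has rate at most $C|v|_2^2$. Hence the drift of $|v|_2^k$ is at most $-c|v|_2^k+C\Lambda$. We set $Y=Y_0+K|v|_2^k$, with $K$ a large constant.

In both cases, on $[0,\tau]$,
$$Y(t)+c_0\int_0^tD\,ds\le C_2M^k+CT\Lambda+\mathcal M(t), \tag{15}$$
where $\mathcal M$ is a continuous martingale starting at $0$. Using $\|B\|^2\le\|A\|$, (13) and $|v|_k^k\le Y$, we get
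$$\frac{d\langle\mathcal M\rangle}{dt}\le C\int|v|^{2k-2}\le C|v|_\infty^{k+n/2}|v|_k^{k-2-n/2}\le CD\,Y^{1-\frac{2+n/2}k}.$$

**Step 3: the martingale.** Let $\tau'=\tau\wedge\inf\{t:Y(t)\ge(C_2+3)M^k\}$. Put $\theta=c_1M^{2+n/2-k}$. For a small constant $c_1>0$, we have $\theta\langle\mathcal M\rangle_t\le c_0\int_0^tD$ on $[0,\tau']$. By the exponential martingale inequality, the event
$$\Omega_2=\Big\{\sup_{t\le\tau'}\big(\mathcal M-\tfrac\theta2\langle\mathcal M\rangle\big)\le M^k\Big\}$$
satisfies $\mathbb P(\Omega_2^c)\le\exp(-c_1M^{2+n/2})$. This is at most $\frac12e^{-M^\beta}$ for large $M$.

By (11), we may assume that $CT\Lambda\le M^k$ and $T\le M^k$. On $\Omega_2$, (15) then gives
$$Y(t)+\frac{c_0}2\int_0^tD\,ds\le(C_2+2)M^k\qquad(t\le\tau').$$
Thus $\tau'=\tau$. By (13) and $|u-v|\le1$,
$$\int_0^\tau|u|_\infty^{k+n/2}\,dt\le C_1M^k, \tag{16}$$
with $C_1$ independent of $T$.

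**Step 4: the level $R$ is not reached.** Work on $\Omega_1\cap\Omega_2$, and suppose that $|u(\tau)|_\infty=R$. By (7), the $C_0$-valued path $u-e^{\cdot\Delta}x=z+J(u)$ is $\frac18$-Hölder on $[0,\tau]$, with constant $C_TR^m$. It vanishes at time $0$ and has norm at least $R-M$ at time $\tau$. Also $|e^{t\Delta}x|_\infty\le M$ for all $t$.

Hence, for large $M$, we have $\tau\ge c_TR^{-8m}$ and
$$|u(t)|_\infty\ge R-2M-1\ge R/2\qquad\text{for }\tau-c_TR^{-8m}\le t\le\tau.$$
So the integral in (16) is at least $2^{-k}c_TR^{k-8m}$. For large $M$ this contradicts (11). Therefore $|u|_\infty<R$ on $[0,\tau]$ and $\tau=T$, which proves (10). ∎

## 4. Proof of Theorem 1

**Global existence and (2).** Let $K\ge1+|x|_p$ be large. Outside an event of probability $Ce^{-cK^2}$, we have $|z|_\infty\le K$ on $[0,t_K]$. Lemma 1 and (6) then give $|u|_p\le3K$ on that interval, and
$$|u(t_K)|_\infty\le Ct_K^{-1/(2p)}K+K+1\le CK^{1+m}.$$
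Restart at the deterministic time $t_K$ and apply Proposition 4 with $M=CK^{1+m}$. For all $K\ge\max(K_0(T),1+|x|_p)$, this gives
$$\mathbb P\Big(T_*\le T\ \text{ or }\ \sup_{t\le T}|u|_p>CK^{2+2m}\Big)\le Ce^{-cK^2}+e^{-K^\beta}.$$
So $T_*=\infty$ a.s., and the $L^p$ part of (2) holds. The rest of (2) follows from
$$\|u(t)\|_\alpha\le C_Tt^{-1/4}|x|_p+Z_T+C_T\Big(1+\sup_{s\le T}|u(s)|_p\Big)^m.$$

For a finite stopping time $s$, the path $z^s$ is independent of $\mathcal F_s$ and has the law of $z$. Together with Lemma 1, this gives the strong Markov property.

**Proof of (3).** Let $n>0$. On the event (10), $|u|_\infty$ falls to $M/2$ or below by time $C_3M^{-n/2}$, where $C_3=2^{k+n/2}C_1$. Here $M$ is taken so large that this time is at most $T$.

Given any $x\in C_0$, choose $i_0$ with $|x|_\infty\le2^{i_0}M$. Apply this observation successively at the levels $2^{i_0}M,\dots,2M$, using the strong Markov property. If every application succeeds, the solution enters $\{|y|_\infty\le M\}$ by time
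$$C_3M^{-n/2}\sum_{i\ge1}2^{-in/2}.$$
This is less than $t$ for $M\ge M_1(t,T)$, where $M_1$ does not depend on $x$. One more application of Proposition 4, at level $M$, yields
$$\mathbb P\Big(\sup_{t\le s\le T}|u^x(s)|_\infty\ge M^{1+\varepsilon}\Big)\le\sum_{i\ge0}e^{-(2^iM)^\beta}\le Ce^{-M^\beta}.$$
Since $\beta<\beta_*$ is arbitrary and $\varepsilon$ is arbitrarily small, (3) follows for $x\in C_0$. For $x\in L^p$, use the Markov property at time $t/2$.

**Proof of (ii).** The coordinates satisfy $du_j=b_j(u)\,dt+(\sqrt Ae_j,dW)$, and $|b_j(y)|\le C_j(1+|y|_p)^m$. The finite-dimensional Itô formula and (2) prove (ii). They also show that $u^x$ solves the martingale problem.

**Proof of (iii).** Identify $L^1$ with a Borel subset of $\mathbb R^{\mathbb N}$ through the coordinates $y_j$.

*Claim.* Let $y$ be a continuous $\mathbb R^{\mathbb N}$-valued process such that, a.s., $y(0)\in L^p$ and $\int_0^T|y|_p^p\,dt<\infty$. Suppose that the processes
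$$\xi_j(t)=y_j(t)-y_j(0)-\int_0^tb_j(y(s))\,ds$$
are jointly Brownian, with covariances $(Ae_i,e_j)t$, and independent of $y(0)$. Then $y$ has the law of the solution of (1) with the same initial distribution.

To prove this, note that the processes $\int_0^te^{-\pi^2j^2(t-s)}d\xi_j(s)$ are the coordinates of a copy $\tilde z$ of $z$, independent of $y(0)$. Variation of constants in each coordinate gives $y=e^{\cdot\Delta}y(0)+\tilde z+J(y)$. By (8), $y\in C([0,T];L^p)$. So $y$ is the unique solution with data $(y(0),\tilde z)$, which proves the claim.

The assertion about the martingale problem follows from the claim, by localization and Lévy's characterization of Brownian motion.

For (5) we use the finite-dimensional superposition principle [T, Theorem 2.5]:

> A narrowly continuous probability solution $(\nu_t)_{t\in[0,T]}$ of a Fokker–Planck equation on $\mathbb R^N$, whose Borel coefficients are integrable with respect to $d\nu_t\,dt$, is the family of marginals of a solution of the corresponding martingale problem on $C([0,T];\mathbb R^N)$.

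We pass to infinite dimensions by projection, following Ambrosio and Trevisan [AT]. Let $\bar\mu=d\mu_t\,dt$. Since $p>2m$, we have $b_j\in L^2(\bar\mu)$. Let $b_j^N$ be the conditional expectation of $b_j$ under $\bar\mu/T$, given $(t,y_1,\dots,y_N)$. The projections of $\mu_t$ to $\mathbb R^N$ are narrowly continuous and solve the Fokker–Planck equation with drift $(b_j^N)_{j\le N}$.

Superposition gives laws $\mathbf P^N$ with these marginals. We set the remaining coordinates to zero. Under $\mathbf P^N$, the processes $y_j(t)-y_j(0)-\int_0^tb_j^N\,ds$, $j\le N$, are Brownian with the required covariance and independent of $y(0)$. Moreover $\mathbf E^N\int_0^T|b_j^N|^2dt\le\bar\mu(b_j^2)$. So the laws $\mathbf P^N$ are tight on $C([0,T];\mathbb R^{\mathbb N})$. Let $\mathbf P$ be a limit point. Its marginals are $\mu_t$.

For a bounded continuous cylinder function $\tilde b$ and large $N$, Jensen's inequality gives
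$$\mathbf E^N\int_0^T|b_j^N-\tilde b|\,dt\le\bar\mu(|b_j-\tilde b|)=\mathbf E\int_0^T|b_j-\tilde b|\,dt.$$
The middle quantity can be made arbitrarily small, and $y\mapsto\int_0^\cdot\tilde b(y)\,ds$ is continuous on path space. Hence the joint laws of $y(0)$ and finitely many of these Brownian motions converge, along the subsequence, to those of $y(0)$ and the corresponding $\xi_j$ under $\mathbf P$. By (5), $\int_0^T|y|_p^p\,dt<\infty$ $\mathbf P$-a.s. The claim now gives $\mu_t=\mu_0P_t$.

**Proof of (iv).** If $x_i\to x$ weakly in $L^p$, Lemma 1 gives $u^{x_i}(t)\to u^x(t)$ in $C_0$ a.s. Uniform integrability follows from (2). When $n>0$, both uniform integrability and boundedness follow from (3) with a larger $\beta$.

**Proof of (v).** Let $x\in C_0$ and $M=\max(M_0(T),|x|_\infty)$. Proposition 4, applied at all levels above $M$, gives $\mathbb E\sup_{t\le T}|u^x|_\infty^{2k}\le C_TM^{4k}$. Split according to whether (10) holds, and use Cauchy–Schwarz on the complement:
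$$\mathbb E\int_0^T|u^x|_\infty^k\,dt\le T+C_1M^k+C_TM^{2k}e^{-M^\beta/2}\le C_1|x|_\infty^k+C_T'.$$
By the Markov property, the locally bounded function $F(t)=\mathbb E|u^0(t)|_\infty^k$ satisfies
$$\int_t^{t+T}F\le C_1F(t)+C_T'.$$
Since $C_1$ does not depend on $T$, we may choose $T=2C_1$. Integrating over $t\in[0,S]$, with $S>T$, gives
$$2C_1\int_T^SF\le C_1\int_0^SF+C_T'S.$$
So $\sup_{S\ge1}S^{-1}\int_0^SF<\infty$.

As $k$ can be arbitrarily large, (2) and the Markov property show that the time averages of $\mathbb E\|u^0(t+1)\|_\alpha^j$ are bounded for every $j$. The averaged laws are therefore tight in $C_0$. By (iv), $(P_t)$ is Feller on $C_0$. The Krylov–Bogoliubov theorem gives an invariant measure with the stated moments. Integrating (4) against it gives $\mu(L\varphi)=0$. ∎

## 5. Proof of Theorem 2

**Proof of (a).** Let $x,y\in L^p$ and $w=u^x-u^y$, and define $\psi$ as in (9). On compact subintervals of $(0,\infty)$, apply Lemma 3 to $w$ with $B=0$, $G=\psi w$, $\rho>0$ and $\eta(s)=\sqrt{s^2+\delta^2}-\delta$. We have
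$$-\eta''(w)w'(w'+\psi w)\le\tfrac14\eta''(w)\psi^2w^2\le\tfrac14\delta\psi^2.$$
Letting $\delta\to0$ gives, in integrated form,
$$\frac d{dt}\int\rho|w|\le\int(\rho''-\psi\rho'+\lambda\rho)|w|. \tag{17}$$
With $\rho=1$, this gives $|w(t)|_1\le e^{\lambda t}|x-y|_1$.

For $x\in L^1$, choose $x_i\in C_0$ with $x_i\to x$ in $L^1$, and define $u^x=\lim u^{x_i}$ in $C([0,T];L^1)$. The same inequality then holds for all $x,y\in L^1$. Thus $P_t$ preserves bounded Lipschitz functions on $L^1$, and the Markov property passes to the limit. Fatou's lemma extends (3). In particular $P_s(x,L^p)=1$ for $s>0$, and hence $P_t(x,C_0)=1$ for $t>0$.

**Proof of (b).** The main point is integrability of the drift up to time $0$. Let $x\in C_0$, $v=u^x-z$ and $Z=1+\sup_{t\le T}|z|_\infty$. Choose a convex $\eta_+\in C^2$ with $\eta_+=0$ on $(-\infty,0]$ and $\eta_+'=1$ on $[1,\infty)$. Put $\eta_-(s)=\eta_+(-s)$ and
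$$Y=\sum_\pm\int\rho_\pm\eta_\pm(v),\qquad\text{so that}\qquad |v|_1-1\le Y\le3|v|_1.$$
Apply Lemma 3 with $B=0$ and $G=\Psi(u)$.

On $\{|v|\le Z\}$ we have $|u|\le2Z$ and $-\eta_\pm''v'(v'+\Psi(u))\le C\Psi(u)^2$. So there the integrand is at most $C(1+g)Z^{2m}$, and so is $|\Psi(u)|+|\Phi(u)|$.

On $\{\pm v>Z\}$ we have $\pm u>0$, and the integrand equals $\mp\sigma_\pm\Psi(u)\pm\rho_\pm\Phi(u)$. By the choice of $\sigma_\pm$,
$$\mp\sigma_\pm\Psi(u)\le C-|\Psi(u)|.$$
Since $\pm\Phi(u)\le g+\lambda|u|$ and $1\le\rho_\pm\le3$,
$$\pm\rho_\pm\Phi(u)\le4(g+\lambda|u|)-|\Phi(u)|.$$

Altogether,
$$\frac{dY}{dt}+|\Psi(u)|_1+|\Phi(u)|_1\le C(Y+Z^{2m}).$$
Gronwall's lemma and Lemma 2 give
$$\mathbb E\int_0^T\big(|u^x|_1+|\Psi(u^x)|_1+|\Phi(u^x)|_1\big)\,dt\le C_T(1+|x|_1).$$
By Fatou's lemma, this holds for all $x\in L^1$. Hence $\int_0^TP_s|L\varphi|(x)\,ds<\infty$. Integrating (4) against $P_s(x,\cdot)$ and letting $s\downarrow0$ proves (4) at $x$.

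For uniqueness, note that $\mu_s(L^p)=1$ for a.e. $s>0$. For such $s$, Theorem 1(iii) gives $\mu_t=\mu_sP_{t-s}$. For bounded Lipschitz $f$, the functions $P_{t-s}f$ are uniformly bounded and uniformly Lipschitz, and $P_{t-s}f(x)\to P_tf(x)$ as $s\downarrow0$. Therefore $\mu_t(f)=P_tf(x)$.

**Proof of (c).** Boundedness follows from (3). Let $x,y\in C_0$ and $\Gamma=\sup_{[t/2,t]}|\psi|_\infty$. On $[t/2,t]$,
$$\frac d{ds}|w|_2^2\le-|w'|_2^2+(\Gamma^2+2\lambda)|w|_2^2,\qquad |w|_2^2\le|w|_1|w'|_2.$$
With $\theta=s-t/2$, Young's inequality gives
$$\frac d{ds}\big(\theta^2|w|_2^2\big)\le\tfrac14\big(2+\theta(\Gamma^2+2\lambda)\big)^2|w|_1^2.$$
Thus $|w(t)|_2\le C_t(1+\Gamma^2)|x-y|_1$. The variable $\Gamma$ is bounded by a polynomial in the supremum norms of the two solutions. So (3), with a larger $\beta$, gives
$$|P_tf(x)-P_tf(y)|\le C_t|x-y|_1.$$
For $x,y\in L^1$, write $P_tf=P_{t/2}P_{t/2}f$ and use (a).

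**Proof of (d).** We use loss of $L^1$ mass through the boundary, as in [DR]. By (3), choose $R$ such that
$$\sup_x\mathbb P\Big(\sup_{[1,2]}|u^x|_\infty>R\Big)\le\tfrac18.$$
Let $G_i$ be the event that both $u^x$ and $u^y$ are bounded by $R$ on $[i,i+1]$. Then $\mathbb P(G_i^c\mid\mathcal F_{i-1})\le\frac14$.

Put $a_i=\mathbb P(G_1\cap\dots\cap G_i)$ and $a_0=a_{-1}=1$. Since $G_1,\dots,G_{i-2}\in\mathcal F_{i-1}$, we have $a_i\ge a_{i-1}-\frac14a_{i-2}$. By induction $a_i\ge\frac12a_{i-1}$, so $a_i\ge2^{-i}$.

Let $\Gamma=1+\max_{[-R,R]}|\Psi'|$ and $\rho(r)=2e^\Gamma-e^{\Gamma r}\in[e^\Gamma,2e^\Gamma]$. On $G_1\cap\dots\cap G_i$, during the times $[1,i+1]$,
$$\rho''-\psi\rho'=-\Gamma e^{\Gamma r}(\Gamma-\psi)\le-1.$$
On this event, (17) gives
$$|w(i+1)|_1\le2\exp(-ie^{-\Gamma}/2)\,|x-y|_1.$$
Fix $i$ so that the prefactor is at most $\frac12$. Since $|w|_1$ never increases,
$$\mathbb E|w(i+1)|_1\le(1-2^{-i-1})|x-y|_1.$$
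This holds for $x,y\in L^p$, and by continuity for $x,y\in L^1$. Iterating gives $\mathbb E|w(t)|_1\le Ce^{-ct}|x-y|_1$. Finally, integrate the initial conditions against $P_1(x,\cdot)\otimes\mu$ and use $\sup_x\mathbb E|u^x(1)|_1<\infty$. This proves the Wasserstein bound, and hence the uniqueness of $\mu$. ∎
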